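\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Behrend's conjecture for $\SO(n)$]{Elementary counterexamples to Behrend's conjecture for orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pauly showed that Behrend's conjecture on the canonical reduction fails for $\SO(n)$, $n \geq 7$, over
curves of genus $g \geq 2$ in characteristic two. We give a short proof of this theorem and of the
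non-rationality of the canonical reduction. It rests on the fact that the identity map of sheaves
$F_*\cO_X \to \cO_X$ is an anisotropic quadratic form.
\end{abstract}

\maketitle

Let $G$ be a connected reductive group and $X$ a smooth projective curve of genus $g \geq 2$ over an
algebraically closed field. The Harder-Narasimhan filtration of a vector bundle has an analogue for
a principal $G$-bundle $E_G$ over $X$, its {\em canonical reduction} $E_P$ to a parabolic subgroup $P$.
Writing $\fg$ and $\fp$ for the Lie algebras, Behrend's conjecture (\cite{Be} Conjecture 7.6) predicts that
$$ H^0(X, E_P \times^P \fg/\fp) = 0. $$
Over an imperfect field this vanishing ensures that $E_P$ descends to the field of definition of $E_G$.

\bigskip

J. Heinloth (\cite{H} Theorem 1) proved the conjecture in types $A$ and $C$, and in types $B$ and $D$ away
from characteristic two, and he disproved it for $G_2$ in characteristic two. C. Pauly \cite{P} then showed that
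{\em in characteristic two the conjecture fails for $\SO(n)$, for every $n \geq 7$ and every curve $X$ of
genus $g \geq 2$}. He also found stable orthogonal bundles of ranks $3$ and $4$ which are unstable as vector
bundles, and an $\SO(7)$-bundle whose canonical reduction is not rational. The central step (\cite{P}
Proposition 4.4) embeds the Frobenius direct image $F_*\cO_X$ in $\End_0(F_*L)$, for a line bundle $L$, by
comparing extension classes. It uses the kernel of Frobenius on $H^1$ of an inverse theta-characteristic, the
stability of $F_*L$ and the structure of $F^*F_*L$. The conclusion is then drawn from matrix descriptions of
$\mathfrak{so}(7)$ and $\mathfrak{so}(8)$.

\bigskip

In this note we prove the three existence results without these ingredients. Put $W = F_*\cO_X$ and let
$q : W \to \cO_X$ be the identity map of sheaves, which is a quadratic form. We add $q$ to the
hyperbolic form on $W \oplus W^* \oplus \cO_X^{2r-4}$, and to reach odd ranks we take the orthogonal of the
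section $1$ of $W$. Since $q$ is injective, an isotropic subbundle meets $W$ in zero. So it embeds in
$W^* \oplus \cO_X^{2r-4}$ and has degree $\leq 0$. This is the entire proof of semi-stability (Proposition
\ref{ss}). A single identity between quadratic forms then gives the counterexample (Theorem \ref{main}) and
the non-rationality (Proposition \ref{nonrat}), both for all $n \geq 7$.

\bigskip

The strategy of inducing from a Levi subgroup and exploiting an infinitesimal automorphism is Heinloth's
(\cite{H} section 5). The form $q$, the shape $W \oplus \cA \oplus W^*$ of the counterexample, and the maps
$\gamma_s$ and forms $Q_t$ used below come from \cite{P} sections 4--6. Our rank-$4$ bundle is that of \cite{P}
section 4.2 with one term of the form omitted, and the stability proof given there already uses that line
subbundles of $W$ are not isotropic. What we add is the projection argument, which works in every rank, and the
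split bundle of odd rank, which replaces $\End_0(F_*L)$ and so removes the main difficulty in the case $n = 7$.
The first section only recalls definitions and standard facts.

\section{Orthogonal groups and orthogonal bundles}

From now on $k$ is a perfect field of characteristic two and $X$ is a smooth, projective, geometrically
connected curve of genus $g \geq 2$ over $k$. Stability and canonical reductions always refer to the algebraic
closure of the ground field. For the facts on orthogonal groups we refer to \cite{Bo} sections 23.5--23.6 and
\cite{C} Appendix C.

\subsection{Quadratic forms}\label{forms}

A quadratic form $Q : \cE \to \cO_X$ on a rank-$n$ vector bundle has the alternating polar form
$\beta(v,w) = Q(v+w) + Q(v) + Q(w)$. The form $Q$ is {\em non-degenerate} if on each geometric fibre the
radical of $\beta$ is zero ($n$ even) or a line on which $Q \neq 0$ ($n$ odd). A subbundle is {\em isotropic} if
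$Q$ vanishes on it.

Non-degenerate pairs $(\cE,Q)$ are the torsors under the group scheme $\OO(n)$. For $n$ even, $\SO(n)$ is the
identity component of $\OO(n)$, and it contains the stabilizer of a maximal isotropic subspace. For $n$ odd,
$\SO(n)$ is the kernel of the determinant. Then $\OO(n) = \mu_2 \times \SO(n)$, and $\SO(n)$ is also the
stabilizer of the vector of the radical on which the form equals $1$. Consequently $(\cE,Q)$ comes from an
$\SO(n)$-bundle as soon as it has
\begin{itemize}
\item an isotropic subbundle of rank $n/2$, for $n$ even;
\item a section $e$ of the radical with $Q(e) = 1$, for $n$ odd.
\end{itemize}
For $n \geq 3$ this $\SO(n)$-bundle is semi-stable (resp.\ stable) exactly when every non-zero isotropic
subbundle has degree $\leq 0$ (resp.\ $<0$), see \cite{Ram} Definition 4.1.

\subsection{The canonical reduction}\label{can}

A reduction $E_P$ to a maximal parabolic subgroup is canonical if its Levi bundle is semi-stable and
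$\deg (E_P \times^P \fg/\fp) < 0$ (see the introduction of \cite{H}). Over an algebraically closed field the
canonical reduction exists and is unique (\cite{Be} section 7).

Let $G = \SO(n)$ with $n \geq 7$. The stabilizer $P$ of an isotropic plane is a maximal parabolic subgroup with
Levi factor $\GL(2) \times \SO(n-4)$. A reduction of $(\cE,Q)$ to $P$ is an isotropic rank-$2$ subbundle $S$,
and its Levi bundle is $(S, S^\perp/S)$. In the usual notation the roots of the unipotent radical of $P$ add up to
$(n-3)(\varepsilon_1 + \varepsilon_2)$, so that $\deg (E_P \times^P \fg/\fp) = -(n-3) \deg S$. The definition
therefore reads as follows.

\medskip

{\em An isotropic rank-$2$ subbundle $S$ is the canonical reduction if $S$ is semi-stable of positive degree and
$S^\perp/S$ is semi-stable as an orthogonal bundle.}

\section{Semi-stable orthogonal bundles containing $F_*\cO_X$}

\subsection{An anisotropic rank-$2$ bundle}

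Let $F : X \to X$ be the absolute Frobenius. The rank-$2$ vector bundle $W = F_*\cO_X$ is the sheaf $\cO_X$ with
the module structure $a \cdot w = a^2 w$. The identity map of sheaves
$$ q : W \lra \cO_X, \qquad q(w) = w, $$
is additive and satisfies $q(a \cdot w) = a^2 q(w)$. Thus $q$ is a quadratic form with zero polar form, and
\begin{equation}\label{aniso}
q(w) \neq 0 \qquad \text{for every non-zero local section $w$ of $W$.}
\end{equation}
We write $e$ for the section $1$ of $W$. As $q(e) = 1$, it vanishes nowhere.

For a perfect extension $k'$ of $k$, the map $w \otimes \lambda \mapsto \lambda^2 w$ identifies the base change
of $(W,q,e)$ with the corresponding triple on $X_{k'}$. All the constructions below therefore commute with such
extensions, and in sections 2 and 3 we may assume $k$ algebraically closed.

The next lemma is well known (see \cite{LP}), and we include its proof.

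\begin{lem}\label{W}
The vector bundle $W$ is stable of degree $g-1 > 0$.
\end{lem}

\begin{proof}
Since $\chi(W) = \chi(\cO_X) = 1-g$, Riemann-Roch gives $\deg W = g-1$. By \eqref{aniso} the restriction of $q$ to
a line subbundle $M \subset W$ is a non-zero section of $M^{-2}$. Hence $\deg M \leq 0 < \frac{g-1}{2}$.
\end{proof}

\subsection{Orthogonal bundles of rank $m \geq 3$}

For $r \geq 2$ we put
$$ \cA_{2r} = W \oplus W^* \oplus \cO_X^{2r-4}, \qquad
q_{\cA}(w,\eta,z) = q(w) + \langle w, \eta \rangle + \sum_{i=1}^{r-2} z_{2i-1} z_{2i}. $$
The term $q(w)$ does not contribute to the polar form, which is therefore the standard symplectic form. The
equations $w = 0$ and $z_{2i} = 0$ for all $i$ define an isotropic subbundle of rank $r$. Next we restrict
$q_{\cA}$ to the subbundle
$$ \cA_{2r-1} = e^\perp = W \oplus (W/\cO_X e)^* \oplus \cO_X^{2r-4}. $$
Its radical is generated by $e$, and $q_{\cA}(e) = 1$. By section \ref{forms} we obtain for every $m \geq 3$ an
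$\SO(m)$-bundle $(\cA_m, q_{\cA})$. It contains $W$, and $q_{\cA}$ restricts to $q$ on $W$.

\begin{prop}\label{ss}
The $\SO(m)$-bundle $(\cA_m, q_{\cA})$ is semi-stable for all $m \geq 3$ and stable for $m = 3,4$. Its underlying
vector bundle is unstable.
\end{prop}

\begin{proof}
Let $S \neq 0$ be an isotropic subbundle. By \eqref{aniso} the sheaf $S \cap W$ is zero, so the projection
$$ S \lra W^* \oplus \cO_X^{2r-4} $$
is an injective map of sheaves. By Lemma \ref{W} the target is a direct sum of stable bundles of slope $\leq 0$,
whence $\deg S \leq 0$. For $m = 3,4$ the target is $W^*$, whence $\deg S < 0$. Finally $W$ destabilizes the
vector bundle $\cA_m$, which has degree $0$.
\end{proof}

\section{Failure of Behrend's conjecture for $\SO(n)$}

Fix $n \geq 7$. Put $\cA = \cA_{n-4}$, let $\beta$ be the polar form of $q_{\cA}$ and let $\iota : W \to \cA$ be
the inclusion. The $\GL(2) \times \SO(n-4)$-bundle $(W,\cA)$ induces the $\SO(n)$-bundle $E_G = (\cE,Q)$ with
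$$ \cE = W \oplus \cA \oplus W^*, \qquad Q(x,y,\xi) = \langle x,\xi \rangle + q_{\cA}(y). $$
Define $\iota^* : \cA \to W^*$ by $\langle x, \iota^* y \rangle = \beta(\iota x, y)$. For an element $s$ of a
$k$-algebra $R$ we have the unipotent automorphism
$$ \gamma_s(x,y,\xi) = (x, \ y + s\, \iota x, \ \xi + s\, \iota^* y) $$
of the vector bundle $\cE_R$. When we expand $Q \circ \gamma_s$, the term $s \beta(\iota x, y)$ occurs twice and
cancels. This leaves
\begin{equation}\label{shear}
Q(\gamma_s(x,y,\xi)) = Q(x,y,\xi) + s^2 q(x).
\end{equation}

\begin{thm}\label{main}
For every $n \geq 7$ the canonical reduction $E_P$ of the $\SO(n)$-bundle $(\cE,Q)$ is given by
$S_0 = W \oplus 0 \oplus 0$, and
$$ H^0(X, E_P \times^P \fg/\fp) \neq 0. $$
\end{thm}

\begin{proof}
The subbundle $S_0$ is isotropic. It is stable of positive degree by Lemma \ref{W}, and $S_0^\perp/S_0 = \cA$ is a
semi-stable orthogonal bundle by Proposition \ref{ss}. By section \ref{can} it is the canonical reduction.

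Now take $R = k[\epsilon]/(\epsilon^2)$ and $s = \epsilon$. We have $\gamma_\epsilon = 1 + \epsilon u$ with
$u(x,y,\xi) = (0, \iota x, \iota^* y)$. By \eqref{shear} the automorphism $\gamma_\epsilon$ preserves $Q$, and
its determinant is $1$. So $u$ is a global section of the adjoint bundle $\ad(E_G)$. Sections of $\ad(E_P)$
preserve $S_0$, whereas $u(x,0,0) = (0,\iota x,0)$. Hence $u$ has non-zero image in
$\ad(E_G)/\ad(E_P) = E_P \times^P \fg/\fp$.
\end{proof}

\noindent
{\bf Remark.} The bound $n \geq 7$ is sharp, as noted in \cite{P}. For $3 \leq n \leq 6$ the group $\SO(n)$ has
type $A_1$, $A_1 \times A_1$, $C_2$ or $A_3$, and the conjecture holds by \cite{H} Theorem 1.

\section{The field of definition of the canonical reduction}

Let $K = k(t)$, and let $s \in \overline{K}$ be the square root of $t$. On the pull-back $\cE_K$ of $\cE$ to $X_K$
we take the quadratic form
$$ Q_t(x,y,\xi) = Q(x,y,\xi) + t\, q(x). $$
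The forms $Q_t$ and $Q$ have the same polar form and agree on $0 \oplus \cA \oplus W^*$. This subbundle contains an
isotropic subbundle of rank $n/2$ if $n$ is even, and the generator $(0,e,0)$ of the radical if $n$ is odd. So $Q_t$
is non-degenerate, and by section \ref{forms} the pair $(\cE_K,Q_t)$ is an $\SO(n)$-bundle over $X_K$.

\begin{prop}\label{nonrat}
For every $n \geq 7$ the canonical reduction of $(\cE_K,Q_t)$ is defined over the inseparable quadratic extension
$K(s)$, but not over $K$.
\end{prop}

\begin{proof}
Over $\overline{K}$, equation \eqref{shear} says that $\gamma_s$ is an isometry from $Q_t$ to $Q$. The polar form
of $q$ is zero, so $\iota^* \iota = 0$, and $\gamma_s$ maps the graph
$$ S_s = \{ (x, s\, \iota x, 0) : x \in W \} $$
onto $S_0$. The conditions of section \ref{can} hold for $S_0$ over $X_{\overline{K}}$ and are preserved by
isometries. Hence $S_s$ is the canonical reduction for $Q_t$, and it is defined over $K(s)$. If this graph were
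defined over $K$, then so would be the map $s \iota$. As $\iota$ is non-zero and defined over $K$, this would force
$s \in K$, which is false.
\end{proof}

\end{document}
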